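\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,times}
\usepackage[matrix,arrow,cmtip]{xy}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\LL}{\EuScript L}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\str}{\mathsf{str}}
\newcommand{\emb}{\mathsf{emb}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Elementary equivalences and intertwined systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

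\begin{abstract}
Beke and Rosick\'y proved that $\lambda$-equivalence is preserved by every functor from a $\lambda$-mono-generated category to the models of a basic universal theory that takes $\lambda$-directed colimits of monomorphisms to colimits.  We give a short proof.  It replaces spans of monomorphisms by commutative triangles between two directed systems, which all functors preserve.  The comparison of $\lambda$-equivalence with $\LL_{\infty\lambda}$-equivalence, and the corresponding theorems on $\lambda$-embeddings, follow from the same argument.
\end{abstract}
\maketitle

\section*{Introduction}

A functor need not take a partial isomorphism to a partial isomorphism, since it need not preserve monomorphisms.  It does take a commutative triangle to a commutative triangle.  To show that functors respect back-and-forth equivalence, it is therefore convenient to express that equivalence by triangles alone.

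The study of functors preserving $\LL_{\infty\lambda}$-equivalence goes back to Feferman~\cite{F} and Eklof~\cite{E1,E2}.  Beke and Rosick\'y~\cite{BR} freed it from the choice of a language by defining a relation $\sim_\lambda$ on the objects of a category.  Their central preservation theorem, \cite[Thm.~2.18]{BR}, applies to functors $F:\cA\ra\Mod(T)$ that may destroy monomorphisms, such as abelianization or \'etale cohomology.  It is Thm.~\ref{main} below, with the same hypotheses.  Write $X$ and $Y$ as $\lambda$-directed colimits of small subobjects $X_i$ and $Y_j$.  Our proof runs as follows.
\begin{itemize}
\item If $X\sim_\lambda Y$, the systems $(X_i)$ and $(Y_j)$ are \textsl{intertwined}: there is a supply of arrows between them, each of which can be undone, up to a transition map, by another (Prop.~\ref{source}).
\item Every functor takes intertwined systems to intertwined systems.
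\item Intertwined systems of structures, with arbitrary homomorphisms as arrows, have back-and-forth equivalent colimits (Prop.~\ref{target}).
\end{itemize}
The first step is about $\cA$ alone and the third is about structures alone.  The functor occurs only in the second, where there is nothing to check.

The only earlier proof in this generality known to us is that of \cite{BR}.  It first reduces to spans with small centre (Prop.~2.6 and Cor.~2.7 there).  It then factors both legs of the image of a span and identifies the two factorizations (Lemma~2.17), makes this identification functorial in the span, and verifies density of the resulting spans.  We need neither the reduction nor a calculus of factorized spans.  We do keep the observation behind Lemma~2.17: an atomic statement true in a directed colimit is true at some stage, from which one further move carries it to the other side.  The additional arguments given in \cite{BR} to compare homomorphisms with embeddings of structures (Thms.~2.25 and 3.13) also become unnecessary.  A related preservation result, for the variant notion of a $\lambda$-fresh morphism, is due to Wehrung~\cite[Prop.~4.4]{W}.

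Intertwining is an old device.  A single infinite zigzag between two sequences yields an isomorphism of their colimits; this is familiar from Elliott~\cite{El}, and is treated categorically by Marra and Spada~\cite{MS}.  Finite zigzags with alternately chosen indices define Marde\v{s}i\'c's $S$-equivalence in shape theory (see \cite{UC}), and intertwining is combined with Ehrenfeucht--Fra\"{\i}ss\'e games for AF-algebras in \cite{DVVV}.  Def.~\ref{inter} adapts this idea to $\lambda$-directed systems.

Section~\ref{prelim} collects the definitions and proves the routine facts that we use.  Section~\ref{equiv} contains the proof and its consequences, and Section~\ref{embed} treats embeddings.  No result of \cite{BR} is assumed.  References to that paper follow the numbering of the arXiv version.

\section{Mono-generated categories and structures}  \label{prelim}

Fix an infinite regular cardinal $\lambda$.  A set or tuple is \textsl{small} if its size is less than $\lambda$.  A \textsl{system} $(X_i)$ is a diagram indexed by a $\lambda$-directed poset.  We write $x_{ik}:X_i\ra X_k$ for its transition maps and $x_i:X_i\ra X$ for its colimit cocone, when there is one, and similarly with other letters.  The next two definitions are those of \cite{BR}.

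\begin{defn}
An object $G$ is \textsl{$\lambda$-generated} if $\hom(G,-)$ preserves all existing colimits of systems of monomorphisms.  A \textsl{presentation} of $X$ is a system of $\lambda$-generated objects and monomorphisms with colimit $X$.  A category is \textsl{$\lambda$-mono-generated} if each of its objects has a presentation.
\end{defn}

In such a category the maps $x_i$ of a presentation are mono (cf.\ \cite[Lemma~1.2]{BR}).  Indeed, suppose $x_ia=x_ib$.  Since every object is a colimit of $\lambda$-generated ones, we may assume that the domain of $a$ and $b$ is $\lambda$-generated.  Then $x_{ik}a=x_{ik}b$ for some $k\geq i$, so $a=b$.

\begin{defn}
A \textsl{span} between $X$ and $Y$ is a pair of monomorphisms $u:U\ra X$, $v:U\ra Y$.  A pair of arrows \textsl{factors through} $(u,v)$ if it equals $(ut,vt)$ for some $t$.  A span \textsl{extends} the spans that factor through it.

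A non-empty set $\cS$ of spans is \textsl{$\lambda$-dense} if, for every monomorphism $g$ from a $\lambda$-generated object to $X$ (resp.\ $Y$), each member of $\cS$ has an extension $(u,v)\in\cS$ such that $g$ factors through $u$ (resp.\ $v$).  We write $X\sim_\lambda Y$ if such a set exists.
\end{defn}

Let $\Sigma$ be a signature, possibly many-sorted, whose symbols have small arities.  Carriers may be empty, equations count as atomic formulas, and substructures carry the induced relations.  The $\Sigma$-structures form a category $\str(\Sigma)$ under homomorphisms and a category $\emb(\Sigma)$ under embeddings.  The usual construction of the colimit $M$ of a system $(M_i)$ in $\str(\Sigma)$ has two properties:
\begin{itemize}
\item[(C1)] every small subset of $M$ lies in $\im m_i$ for all sufficiently large $i$;
\item[(C2)] if $\phi$ is atomic and $M\models\phi(m_i\zz)$, then $M_k\models\phi(m_{ik}\zz)$ for some $k\geq i$.
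\end{itemize}

Throughout, $T$ is a theory of the class $\forall_{\lambda\kappa}$ of \cite{BR}, for some $\kappa\leq\lambda$.  Thus its axioms have the form $\forall\xx(\phi\Rightarrow\psi)$, where $\xx$ has length less than $\kappa$, and $\phi,\psi$ are built from atomic formulas by small conjunctions and arbitrary disjunctions.  Its models form a full subcategory $\Mod(T)$ of $\str(\Sigma)$, closed under substructures.

Colimits of systems in $\Mod(T)$ are computed in $\str(\Sigma)$ (cf.\ \cite[3.2]{MP}).  Indeed, formulas of the kind just described are preserved by homomorphisms, and (C2) extends to them by induction, using $\lambda$-directedness at conjunctions.  So if $\phi$ holds of a tuple in the colimit, then $\phi$ holds at some stage, $\psi$ holds at that stage, and $\psi$ holds in the colimit.

\begin{defn}
A \textsl{back-and-forth family} between structures $M$ and $N$ is a non-empty set $H$ of isomorphisms from substructures of $M$ to substructures of $N$ with the following property: for each small subset $Z$ of $M$ (resp.\ $N$), every member of $H$ has an extension in $H$ whose domain (resp.\ range) contains $Z$.
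\end{defn}

\begin{lemma}  \label{family}
Let $\K$ be $\Mod(T)$ or $\emb(\Sigma)$, and let $H$ be a back-and-forth family between objects $M,N$ of $\K$.  Then the spans $M\hookleftarrow\dom h\xrightarrow{h}N$, for $h\in H$, form a $\lambda$-dense set in $\K$.
\end{lemma}

\begin{proof}
The substructures $\langle Z\rangle$ generated by small sets $Z\subseteq M$ form a system of monomorphisms in $\K$ with colimit $M$.  So an arrow from a $\lambda$-generated object to $M$ takes values in some $\langle Z\rangle$, and hence factors through $\dom h$ as soon as $Z\subseteq\dom h$.  The same applies to $N$.
\end{proof}

\section{Intertwinings and equivalences}  \label{equiv}

\begin{defn}  \label{inter}
Let $(X_i)$ and $(Y_j)$ be systems in a category.  An \textsl{intertwining} between them is a non-empty set $P$ of arrows of the forms $X_i\ra Y_j$ and $Y_j\ra X_i$, each labelled with its direction and indices, such that
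\begin{itemize}
\item[(a)] a member of $P$ followed by a transition map is again in $P$;
\item[(b)] every $p\in P$ has a \textsl{reply}, that is, some $q\in P$ such that $qp$ is a transition map.
\end{itemize}
\end{defn}

For $p:X_i\ra Y_j$, condition (b) asks for a commutative triangle
\[ \xymatrix@R=1.2pc{ X_i \ar[rr]^{x_{ik}}\ar[dr]_p && X_k \\
& Y_j \ar[ur]_q } \]
with $k\geq i$.  The definition involves nothing but composition.  Hence, for any functor $F$, the arrows $F(p)$ intertwine $(F(X_i))$ and $(F(Y_j))$.

\begin{prop}  \label{source}
If $X\sim_\lambda Y$ in a $\lambda$-mono-generated category, then any presentations $(X_i)$ of $X$ and $(Y_j)$ of $Y$ are intertwined.
\end{prop}

\begin{proof}
Let $\cS$ be $\lambda$-dense.  Put $p:X_i\ra Y_j$ in $P$ if $(x_i,y_jp)$ factors through a member of $\cS$, and put $q:Y_j\ra X_i$ in $P$ if $(x_iq,y_j)$ does.  Condition (a) is clear.  For any $i$, density gives $(u,v)\in\cS$ and $t$ with $x_i=ut$.  Since $X_i$ is $\lambda$-generated, $vt=y_jp$ for some $j$ and $p$.  So $P$ is non-empty.

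By symmetry it suffices to check (b) for $p:X_i\ra Y_j$.  Let $(x_i,y_jp)=(ut,vt)$ with $(u,v)\in\cS$.  After extending $(u,v)$ we may assume that $y_j=vs$ for some $s$.  Since $Y_j$ is $\lambda$-generated, $us=x_kq$ for some $k\geq i$ and $q:Y_j\ra X_k$, and then $q\in P$.  Cancelling $v$ in $vsp=y_jp=vt$ gives $sp=t$.  Hence
\[  x_kqp=usp=ut=x_i=x_kx_{ik}, \]
and cancelling $x_k$ shows that $q$ is a reply to $p$.
\end{proof}

In the next proposition no arrow is assumed to be injective.

\begin{prop}  \label{target}
Let $P$ intertwine systems $(M_i)$ and $(N_j)$ in $\str(\Sigma)$, with colimits $M$ and $N$.  For $p:M_i\ra N_j$ and $q:N_j\ra M_k$ in $P$, define subsets of $M\times N$ by
\[  [p]=\{(m_iz,\,n_jpz)\mid z\in M_i\},\qquad [q]=\{(m_kqw,\,n_jw)\mid w\in N_j\}. \]
These relations form a back-and-forth family between $M$ and $N$.
\end{prop}

\begin{proof}
Following $p$ by a transition map does not change $[p]$.  If $q$ is a reply to $p$, then $[p]\subseteq[q]$, as one sees by taking $w=pz$.  Both remarks hold with the two sides exchanged.

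Let $\phi$ be atomic and suppose that $N\models\phi(n_jp\zz)$.  By (C2), after following $p$ by a transition map, we may assume that $N_j\models\phi(p\zz)$.  Applying the homomorphism $m_kq$, where $q$ is a reply to $p$, gives $M\models\phi(m_i\zz)$.  Thus atomic formulas pass along every $[p]$ from $N$ to $M$.  By symmetry they pass along every $[q]$ from $M$ to $N$.  Since each $[p]$ lies in some $[q]$ and conversely, they pass along all these relations in both directions.  Equations being atomic, each relation is an isomorphism between its domain and its range, and these are substructures because they are images of homomorphisms.

Let $Z\subseteq N$ be small.  By (C1), after following $p$ by a transition map, we may assume that $Z\subseteq\im n_j$.  A reply $q$ then gives an extension $[q]$ of $[p]$ with range $\im n_j\supseteq Z$.  By symmetry, every $[q]$ has an extension whose domain contains a given small subset of $M$.  Since each $[p]$ lies in some $[q]$ and conversely, all members have both extension properties.
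\end{proof}

\begin{thm}[{\cite[Thm.~2.18]{BR}}]  \label{main}
Suppose that $\cA$ is $\lambda$-mono-generated, that $T\in\forall_{\lambda\kappa}$, and that $F:\cA\ra\Mod(T)$ sends the $\lambda$-directed colimits of monomorphisms that exist in $\cA$ to colimits.  If $X\sim_\lambda Y$, then there is a back-and-forth family between $F(X)$ and $F(Y)$, and $F(X)\sim_\lambda F(Y)$ in $\Mod(T)$.
\end{thm}

\begin{proof}
Presentations of $X$ and $Y$ are intertwined, by Prop.~\ref{source}.  So are their images under $F$, which have colimits $F(X)$ and $F(Y)$ in $\Mod(T)$, hence in $\str(\Sigma)$.  Apply Prop.~\ref{target} and Lemma~\ref{family}.
\end{proof}

This completes the proof of the main theorem; the rest of the paper draws consequences.  We begin with the relation to logic.  By Karp's theorem, two structures satisfy the same sentences of $\LL_{\infty\lambda}$ if and only if there is a back-and-forth family between them \cite[5.3.22]{D}.  So each of the conditions below characterizes $\LL_{\infty\lambda}$-equivalence.

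\begin{cor}[{\cite[Thm.~2.25]{BR}}]  \label{karp}
For $\Sigma$-structures $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item there is a back-and-forth family between $M$ and $N$;
\item $M\sim_\lambda N$ in $\emb(\Sigma)$;
\item $M\sim_\lambda N$ in $\str(\Sigma)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $T$ to be empty.  Lemma~\ref{family} shows that (1) implies (2) and (3).  The converses are Thm.~\ref{main} for the inclusion $\emb(\Sigma)\inc\str(\Sigma)$ and for the identity of $\str(\Sigma)$.  We recall why its hypotheses hold.

In $\emb(\Sigma)$, colimits of systems are unions, so the inclusion preserves them.  By (C1), the substructures $\langle Z\rangle$ with $Z$ small are $\lambda$-generated, and they present $M$.  In $\str(\Sigma)$, monomorphisms are injective, as one sees by mapping out of term algebras with empty relations.  Here $M$ is presented by the structures obtained from the $\langle Z\rangle$ by keeping only a small set of instances of relations.  These are $\lambda$-generated: given an arrow from one of them to the colimit of a system of injections, (C1) lifts it to some stage as a map of algebras, and by (C2) it preserves the chosen instances at a later stage.
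\end{proof}

Nothing is lost in passing from spans to intertwinings, because Prop.~\ref{source} has a converse.

\begin{prop}  \label{converse}
In any category, let $(X_i)$ and $(Y_j)$ be intertwined systems of monomorphisms, with colimits $X$ and $Y$, such that all $x_i$ and $y_j$ are mono.  Then $X\sim_\lambda Y$.
\end{prop}

\begin{proof}
Members of the intertwining are mono, by (b).  Attach to $p:X_i\ra Y_j$ the span $(x_i,y_jp)$, and to $q:Y_j\ra X_k$ the span $(x_kq,y_j)$.  The span of a reply to $p$ extends the span of $p$.  An arrow from a $\lambda$-generated object to $Y$ factors through some $y_l$ with $l\geq j$.  This $y_l$ is the right leg of the span of any reply to $y_{jl}p$, and $y_{jl}p$ has the same span as $p$.  Density follows by symmetry, as at the end of the proof of Prop.~\ref{target}.
\end{proof}

Thus, in a $\lambda$-mono-generated category, $X\sim_\lambda Y$ if and only if some (equivalently, any) presentations of $X$ and $Y$ are intertwined.  Props.~\ref{source} and \ref{converse} also give the Feferman-type result \cite[Prop.~2.14]{BR}: a functor from a $\lambda$-mono-generated category to an arbitrary category preserves $\sim_\lambda$ if it preserves monomorphisms and their $\lambda$-directed colimits.

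\section{Elementary embeddings}  \label{embed}

\begin{defn}[{\cite[Def.~3.1]{BR}}]
An arrow $f:X\ra Y$ is a \textsl{$\lambda$-embedding} if there is a $\lambda$-dense set $\cS$ of spans between $X$ and $Y$ such that $(g,fg)$ factors through a member of $\cS$ for every monomorphism $g$ from a $\lambda$-generated object to $X$.
\end{defn}

Say that a back-and-forth family $H$ \textsl{approximates} a homomorphism $f:M\ra N$ if $f$ agrees on each small subset of $M$ with some member of $H$.  In the setting of Lemma~\ref{family}, an arrow $f$ of $\K$ that is approximated by $H$ is a $\lambda$-embedding.  Indeed, $g$ takes values in some $\langle Z\rangle$ with $Z$ small.  If $h\in H$ agrees with $f$ on $Z$, then it does so on $\langle Z\rangle$, and $(g,fg)$ factors through the span of $h$.

\begin{thm}[{\cite[Thm.~3.10]{BR}}]  \label{embmain}
Let $f:X\ra Y$ be a $\lambda$-embedding in a $\lambda$-mono-generated category $\cA$.
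\begin{itemize}
\item[(i)] If $F:\cA\ra\Mod(T)$ is as in Thm.~\ref{main}, then $F(f)$ is approximated by a back-and-forth family, and so is a $\lambda$-embedding.
\item[(ii)] If $F:\cA\ra\B$ preserves monomorphisms and their $\lambda$-directed colimits, then $F(f)$ is a $\lambda$-embedding.
\end{itemize}
\end{thm}

\begin{proof}
Build $P$ as in Prop.~\ref{source} from a set $\cS$ witnessing that $f$ is a $\lambda$-embedding.  For each $i$, write $fx_i=y_jp_i$, as we may since $X_i$ is $\lambda$-generated.  Then $p_i\in P$, and
\[  F(y_j)F(p_i)=F(f)F(x_i). \]
In case (i), this says that $[F(p_i)]$ is the restriction of $F(f)$ to $\im F(x_i)$, and (C1) finishes the proof.  In case (ii), it says that the span attached to $F(p_i)$ in Prop.~\ref{converse} is $\big(F(x_i),F(f)F(x_i)\big)$.  Every arrow $g$ from a $\lambda$-generated object to $F(X)$ factors through some $F(x_i)$, so $(g,F(f)g)$ factors through one of these spans.
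\end{proof}

\begin{cor}[{\cite[Thm.~3.13]{BR}}]
An embedding of $\Sigma$-structures is a $\lambda$-embedding in $\emb(\Sigma)$ if and only if it is one in $\str(\Sigma)$, if and only if it is approximated by a back-and-forth family.
\end{cor}

\begin{proof}
We saw above that the last condition implies the other two.  For the converses, apply Thm.~\ref{embmain}(i) to the two functors used in Cor.~\ref{karp}.
\end{proof}

The last condition is the classical characterization of $\LL_{\infty\lambda}$-elementary embeddings; see the remark following \cite[5.3.22]{D}.

\end{document}
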